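\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{\mathrm T}
\newcommand{\Id}{\mathbf I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Higher order Airy determinants and the Painlev\'e II hierarchy:\\ a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cafasso, Claeys, and Girotti expressed the Fredholm determinants of the higher order Airy kernels through real, pole-free solutions of the Painlev\'e II hierarchy, and found the behavior of these solutions at $\pm\infty$. We give a short, self-contained proof of their theorem for all values of the parameters. The behavior at $-\infty$, originally obtained by nonlinear steepest descent, is deduced from two positivity properties of the Lax pair and Montel's theorem.
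\end{abstract}

\section{Introduction}

Fix an integer $n\geq1$ and real numbers $\tau_1,\ldots,\tau_{n-1}$, and put $\tau_n=1$. The higher order Airy kernel is
\begin{equation}\label{kernel}
K(x,y)=\frac1{(2\pi i)^2}\int_{\gamma_R}\dd\mu\int_{\gamma_L}\dd\lambda\,
\frac{\e^{(-1)^{n+1}(p(\mu)-p(\lambda))-x\mu+y\lambda}}{\lambda-\mu},
\qquad p(x)=\sum_{j=1}^n\frac{\tau_jx^{2j+1}}{2j+1}.
\end{equation}
Here $\gamma_R$ runs downwards in the right half plane, with asymptotic directions $\pm\frac{n\pi}{2n+1}$, and $\gamma_L$ runs upwards in the left half plane, with the mirror directions. For $s\in\R$ and $0<\varrho\leq1$, let
\[
F(s;\varrho)=\det\big(\Id-\varrho\,\mathcal K|_{[s,+\infty)}\big),
\]
where $\mathcal K$ is the integral operator with kernel $K$. For $n=1$ and $\varrho=1$ this is the Tracy--Widom distribution \cite{TW}. For larger $n$ it arises in the edge statistics of the momenta of trapped fermions \cite{LMS}.

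The $n$-th equation of the homogeneous Painlev\'e II hierarchy is
\begin{equation}\label{PII}
E[q]:=\sum_{\ell=1}^n\tau_\ell\,(\partial_s+2q)\,\cL_\ell[q'-q^2]=sq .
\end{equation}
The Lenard differential polynomials $\cL_j$ are determined by
\begin{equation}\label{Lenard}
\partial_s\cL_{j+1}[W]=(\partial_s^3+4W\partial_s+2W')\cL_j[W],\qquad
\cL_0[W]=\tfrac12,\qquad \cL_j[0]=0\quad(j\geq1),
\end{equation}
so that $\cL_1[W]=W$. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[{Cafasso, Claeys, and Girotti \cite[Theorem 1.1]{CCG}}]\label{main}
For all $n\geq1$, $\tau_1,\ldots,\tau_{n-1}\in\R$ and $0<\varrho\leq1$, equation \eqref{PII} has a real solution $q(s;\varrho)$ without real poles such that $u(s):=q((-1)^{n+1}s;\varrho)$ satisfies
\begin{equation}\label{TWformula}
\frac{\dd^2}{\dd s^2}\log F(s;\varrho)=-u(s)^2,\qquad
F(s;\varrho)=\exp\Big(-\int_s^{+\infty}(x-s)\,u(x)^2\,\dd x\Big),
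\end{equation}
and, for some $C>0$,
\begin{equation}\label{plus}
u(s)=\cO\big(\e^{-Cs^{\frac{2n+1}{2n}}}\big)\qquad\text{as }s\to+\infty.
\end{equation}
If $\varrho=1$, then in addition
\begin{equation}\label{minus}
u(s)\sim\Big(\frac{n!^2}{(2n)!}\,|s|\Big)^{\frac1{2n}}\qquad\text{as }s\to-\infty.
\end{equation}
\end{theorem}

The case $n=1$ goes back to \cite{AS,HM,TW}, and the link with the hierarchy for monomial $p$ was conjectured by Le Doussal, Majumdar, and Schehr \cite{LMS}. The proof in \cite{CCG} passes from $F$ to an integrable operator and then to the Riemann--Hilbert (RH) problem of the hierarchy. Its longest part is the Deift--Zhou analysis leading to \eqref{minus}, which requires a $g$-function, a global parametrix, two Airy parametrices and small norm theory. The extensions in \cite{BCT,CT}, and the asymptotics for $\varrho\neq1$ in \cite{HZ,XHXZZ}, also use RH problems. The first identity in \eqref{TWformula} has a short proof by Hankel operators, see \cite{Kra} and, for a general theory, \cite{Bot}. For \eqref{minus} with $n\geq2$ we know of no earlier proof other than steepest descent.

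We obtain \eqref{minus} without approximating any solution of the Lax pair. The pair is encoded in a real symmetric matrix polynomial $S(z)$, which is nowhere negative definite on $\R$ when $\varrho=1$. A companion matrix $N(z)$ has nonnegative real part in the upper half plane, so its rescalings form a normal family. In any limit as $s\to-\infty$ the two matrices become proportional, and the sign conditions then determine the behavior of $u^2-u'$. Apart from basic facts on Fredholm determinants, we use only Plancherel's theorem and elementary complex analysis.

\begin{remark}
Sections \ref{sec2} and \ref{sec3} are a compact version of known methods: the factorization of $K$ in \cite[Appendix A]{CCG}, the Marchenko equations of \cite{AS}, the invertibility argument and differential identities found in \cite{Kra}, and the construction of a Lax pair by Liouville's theorem, as in the isomonodromy method \cite{FN}. The new part is Section \ref{sec4}, whose ingredients have relatives elsewhere. Hankel operators with unimodular symbols are connected with de Branges spaces, see \cite{Suz}. Compactness of Weyl functions is a standard tool in spectral theory, see \cite{Rem}. Passing from a differential equation to an algebraic one along a subsequence is a familiar way to study zeros of polynomials, see \cite{BR,MRS}.
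\end{remark}

\begin{remark}
Inserting \eqref{minus} into \eqref{TWformula} gives
\[
\log F(s;1)\sim-\frac{n^2}{(n+1)(2n+1)}\binom{2n}{n}^{-\frac1n}|s|^{2+\frac1n}\qquad\text{as }s\to-\infty.
\]
The lower order terms are the subject of separate theorems in \cite{CCG} and are not treated here.
\end{remark}

In Section \ref{sec2} we define $u$ and prove \eqref{TWformula} and \eqref{plus}. In Section \ref{sec3} we construct $S$ and $N$ and derive \eqref{PII}. In Section \ref{sec4} we prove \eqref{minus}. Throughout, a prime means $\partial_s$, and the subscripts $x$ and $z$ denote derivatives in these variables. The dependence on $s$ is usually omitted.

\section{Hankel expression for the determinant and decay as $s\to+\infty$}\label{sec2}

Define the real odd polynomials $P$ and $\theta$ by
\[
P(z)=-i(-1)^np(iz)=\sum_{j=1}^n\frac{(-1)^{n+j}\tau_j}{2j+1}z^{2j+1},\qquad \theta(z)=P(z)+sz.
\]
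The polynomial $\eta^{-1}\Im P(t+i\eta)$ has total degree $2n$ in $(t,\eta)$ and is monic of degree $2n$ in $t$. By Young's inequality there is a constant $C_0$ such that
\begin{equation}\label{ImP}
\Im P(t+i\eta)\geq\eta\big(\tfrac12t^{2n}-C_0(1+\eta)^{2n}\big),\qquad t\in\R,\ \eta\geq0.
\end{equation}
Hence
\[
\varphi(x)=\frac{\sqrt\varrho}{2\pi}\int_{\R+i\eta}\e^{iP(z)+ixz}\,\dd z
\]
is entire and independent of $\eta>0$. It is real on $\R$, by the symmetry $z\mapsto-\bar z$. Choosing $\eta=\delta x^{1/2n}$ with $\delta>0$ small, we see that $\varphi$ and each of its derivatives are $\cO(\exp(-Cx^{\frac{2n+1}{2n}}))$ as $x\to+\infty$.

In \eqref{kernel}, substitute $\lambda=iz$, $\mu=-i\xi$ and $(\lambda-\mu)^{-1}=-\int_0^\infty\e^{it(z+\xi)}\dd t$. Both contours now run from left to right in the upper half plane, at an asymptotic angle $\frac{\pi}{4n+2}$ with the real axis. For large $z$ between them and the axis, $\Im P(z)$ is at least a positive multiple of $|z|^{2n}\Im z$. They can therefore be moved to $\R+i\eta$, which gives
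\[
\varrho K(x,y)=\int_0^\infty\varphi(x+t)\varphi(y+t)\,\dd t.
\]
Thus $F(s;\varrho)=\det(\Id-\cH^2)$, where $\cH$ is the self-adjoint Hilbert--Schmidt operator on $L^2(0,\infty)$ with kernel $\varphi(x+y+s)$. We write $\widehat h(z)=\int_0^\infty h(x)\e^{izx}\dd x$.

\begin{lemma}
For every $s\in\R$ we have $\|\cH\|<1$. In particular, $F(s;\varrho)>0$.
\end{lemma}

\begin{proof}
For $h\in L^2(0,\infty)$, the function $\cH h$ is the restriction to $(0,\infty)$ of the entire function
\begin{equation}\label{G}
G(x)=\frac{\sqrt\varrho}{2\pi}\int_{\R+i\eta}\e^{i\theta(z)+ixz}\,\widehat h(z)\,\dd z.
\end{equation}
Plancherel's theorem gives $\|\e^{\eta x}G\|_{L^2(\R)}\leq\|h\|\sup_{\R+i\eta}|\e^{i\theta}|$. Letting $\eta\to0$, we get $\|G\|_{L^2(\R)}\leq\|h\|$ from \eqref{ImP} and Fatou's lemma. If $\|\cH h\|\geq\|h\|$, then $G$ vanishes on $(-\infty,0)$, hence everywhere, and so $h=0$. Since a compact operator attains its norm, the lemma follows.
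\end{proof}

Put $\phi(x)=\varphi(x+s)$. By the lemma, the system
\begin{equation}\label{Marchenko}
f=\phi+\cH g,\qquad g=\cH f
\end{equation}
has a unique solution in $L^2(0,\infty)$, which is real. The operator $\cH$ is smooth in $s$ in Hilbert--Schmidt norm, and tends to $0$ with all its derivatives as $s\to+\infty$. Consequently $f=(\Id-\cH^2)^{-1}\phi$, $g$, and their $s$-derivatives are bounded in $L^2$ on each half line $s\geq s_0$. Differentiating the right hand sides of \eqref{Marchenko} and using the Cauchy--Schwarz inequality, we find that $f$ and $g$ are smooth in $(x,s)$, and that for some $C>0$
\begin{equation}\label{decay}
\partial_x^j\partial_s^kf,\ \partial_x^j\partial_s^kg=\cO\big(\e^{-C|x+s|^{\frac{2n+1}{2n}}}\big),\qquad x\geq0,\ s\geq s_0.
\end{equation}
We define
\[
u(s):=f(0).
\]
This function is real and smooth on $\R$. By \eqref{decay}, it satisfies \eqref{plus}, and so do its derivatives.

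\begin{proposition}
The identities \eqref{TWformula} hold, and
\begin{equation}\label{fg}
g'=-uf,\qquad f'=f_x-ug.
\end{equation}
\end{proposition}

\begin{proof}
Differentiating \eqref{Marchenko} and integrating by parts, we get
\[
g'=-u\phi+\cH(f'-f_x),\qquad f'-f_x=\cH g'.
\]
This is \eqref{Marchenko} with $\phi$ replaced by $-u\phi$, so uniqueness gives \eqref{fg}. The kernel of $(\cH^2)'$ is $-\phi(x)\phi(y)$, and therefore
\[
(\log F)'=\langle\phi,(\Id-\cH^2)^{-1}\phi\rangle=\langle\phi,f\rangle=g(0),\qquad(\log F)''=g'(0)=-u^2.
\]
Both $\log F$ and $g(0)$ tend to $0$ as $s\to+\infty$. Two integrations complete the proof.
\end{proof}

\section{Painlev\'e equation for $q$}\label{sec3}

\subsection{Construction of the wave functions}

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. By \eqref{decay}, the functions $a_\pm=1+\widehat g\pm\widehat f$ are entire in $z$. Set
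\[
\psi(z)=\e^{i\theta(z)/2}\begin{pmatrix}a_+(z)\\-ia_-(z)\end{pmatrix},\qquad
\psi^*(z)=\overline{\psi(\bar z)}=\sigma_3\psi(-z),\qquad
\chi=\psi^*-\sqrt\varrho\,\psi.
\]
Equations \eqref{fg} transform into $a_\pm'=\mp ua_\pm+\frac{iz}2(a_\mp-a_\pm)$. It follows that $\psi$, $\psi^*$ and $\chi$ all solve
\begin{equation}\label{ZS}
\psi'=U\psi,\qquad U=\tfrac z2J-u\sigma_3.
\end{equation}
Since $U$ has trace zero, $\det(\psi,\chi)=\det(\psi,\psi^*)$ does not depend on $s$. Letting $s\to+\infty$, so that $a_\pm\to1$, we obtain
\begin{equation}\label{Wronskian}
\det(\psi,\chi)=2i,\qquad\text{or equivalently}\qquad\chi\psi^\T-\psi\chi^\T=2iJ.
\end{equation}

\begin{lemma}\label{largez}
Let $\alpha=\e^{-i\theta/2}\psi$. Let $\beta=\e^{i\theta/2}\psi^*$ for $\Im z<2$, and $\beta=\e^{i\theta/2}\chi$ for $\Im z\geq2$. For fixed $s$, as $z\to\infty$ in $\Im z\geq0$,
\[
\alpha=\begin{pmatrix}1\\-i\end{pmatrix}+\cO(z^{-1}),\qquad
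\beta=\begin{pmatrix}1\\i\end{pmatrix}+\cO(z^{-1}),\qquad
\alpha_z,\ \beta_z=\cO(z^{-2}),
\]
where the two expressions for $\beta$ are differentiated separately.
\end{lemma}

\begin{proof}
By \eqref{Marchenko} and \eqref{G}, $(g\pm f)(x)=\pm\frac{\sqrt\varrho}{2\pi}\int_{\R+i\eta}\e^{i\theta(\xi)+ix\xi}a_\pm(\xi)\,\dd\xi$. Integrating against $\e^{-izx}$ over $x>0$ gives the first case of
\[
\begin{pmatrix}1\\i\end{pmatrix}-\frac{\sqrt\varrho}{2\pi i}\int_{\R+i\eta}\frac{\e^{i\theta(\xi)}\alpha(\xi)}{\xi-z}\,\dd\xi=
\begin{cases}\e^{i\theta(z)/2}\psi^*(z),&\Im z<\eta,\\ \e^{i\theta(z)/2}\chi(z),&\Im z>\eta.\end{cases}
\]
The second case follows by moving the line above $z$ and collecting the residue. Take $\eta=3$ if $\Im z<2$, and $\eta=1$ otherwise. Then $|\xi-z|\geq1$, so that $|\xi-z|^{-1}\leq(1+|\xi|)/|z|$. The numerator decays rapidly by \eqref{ImP}. This proves the estimates for $\beta$ in the whole plane. Those for $\alpha$ follow, since $\alpha(z)=\overline{\beta(\bar z)}$ when $\Im z\geq0$.
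\end{proof}

\subsection{Construction of the Lax matrix}

The rest of the proof concerns the two entire matrix functions
\[
S=i\big(\chi_z\psi^\T-\psi_z\chi^\T\big),\qquad N=\tfrac12\big(\chi\psi^\T+\psi\chi^\T\big).
\]
Both are symmetric; for $S$ this is the $z$-derivative of \eqref{Wronskian}. From \eqref{Wronskian} we also get $\det N=-\frac14\det(\psi,\chi)^2=1$, as well as $SJ\psi=2\psi_z$ and $SJ\chi=2\chi_z$. Together with \eqref{ZS}, these relations give
\begin{equation}\label{Lax}
2N_z=SJN-NJS,\qquad S'=US+SU^\T+I.
\end{equation}

\begin{proposition}\label{Sprop}
The matrix $S$ is a polynomial in $z$ with real coefficients and leading term $z^{2n}I$. It satisfies
\begin{equation}\label{detS}
S(-z)=\sigma_3S(z)\sigma_3,\qquad \deg\big(\det S-\theta_z^2\big)\leq2n-2,
\end{equation}
and the coefficients of $S-\theta_zI$ tend to $0$ as $s\to+\infty$.
\end{proposition}

\begin{proof}
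Replacing $\chi$ by $\psi^*$ does not change $S$. This shows that $S$ is real on $\R$ and has the stated parity. It also shows that, with either expression for $\beta$,
\begin{equation}\label{Sab}
S=\tfrac12\theta_z\big(\beta\alpha^\T+\alpha\beta^\T\big)+i\big(\beta_z\alpha^\T-\alpha_z\beta^\T\big).
\end{equation}
By Lemma \ref{largez}, $S=z^{2n}(I+\cO(z^{-1}))$ for $\Im z\geq0$, and by reflection in the whole plane. So $S$ is a polynomial. For $\Im z\geq2$, \eqref{Sab} reads $S=\theta_zN+\cO(z^{-2})$, with $N$ bounded and $\det N=1$. This gives the degree bound. Finally, fix $z\in\R$ and let $s\to+\infty$. Then $a_\pm-1$ and $\partial_za_\pm$ are exponentially small by \eqref{decay}, so \eqref{Sab} gives $S-\theta_zI\to0$. As the degree is bounded, the coefficients tend to $0$.
\end{proof}

\begin{proposition}
The function $q(s)=u((-1)^{n+1}s)$ solves \eqref{PII}. Moreover,
\begin{equation}\label{S11}
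S_{11}=\theta_z+2(u^2-u')z^{2n-2}+\cO(z^{2n-4})\qquad\text{as }z\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
The entries of the second equation in \eqref{Lax} are
\begin{equation}\label{entries}
(\partial_s+2u)S_{11}=1-zS_{12},\qquad(\partial_s-2u)S_{22}=1+zS_{12},\qquad S_{12}'=\tfrac z2(S_{11}-S_{22}).
\end{equation}
Let $W=u'-u^2$ and
\[
\mathcal D=(\partial_s-2u)\,\partial_s\,(\partial_s+2u)=\partial_s^3+4W\partial_s+2W'.
\]
Then \eqref{entries} gives
\[
\mathcal DS_{11}=-\tfrac{z^2}2(\partial_s-2u)(S_{11}-S_{22})=-z^2(S_{11}'-1).
\]
Write $S_{11}=s+\sum_{j=0}^ny_j(-z^2)^j$, and put $y_{n+1}=0$ and $\tau_0=0$. The last equation gives $y_j'=\mathcal Dy_{j+1}$ for $0\leq j\leq n$. As $s\to+\infty$, we have $y_j\to(-1)^n\tau_j$ by Proposition \ref{Sprop}, and $\cL_k[W]\to0$ for $k\geq1$. Descending induction with \eqref{Lenard} yields
\[
y_j=2(-1)^n\sum_{\ell=j}^n\tau_\ell\,\cL_{\ell-j}[W].
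\]
The cases $j=n$ and $j=n-1$ give \eqref{S11}. At $z=0$, the first equation in \eqref{entries} becomes $(\partial_s+2u)(s+y_0)=1$, that is,
\[
E[u]=(-1)^{n+1}su.
\]
This settles the case of odd $n$. The system \eqref{entries} and the limits at $+\infty$ are invariant under $(u,S_{11},S_{22},S_{12})\mapsto(-u,S_{22},S_{11},-S_{12})$, so $-u$ solves the same equation as $u$. Now let $n$ be even. By \eqref{Lenard}, each $\cL_j$ commutes with the reflection $s\mapsto-s$. Hence
\[
E[q](s)=-E[-u](-s)=s\,u(-s)=sq(s).\qedhere
\]
\end{proof}

\section{Asymptotics for $u$ as $s\to-\infty$}\label{sec4}

From now on $\varrho=1$. We write $\C_+$ for the open upper half plane. For a symmetric matrix $M$, the notation $\Re M\geq0$ means that $\Re(v^\T Mv)\geq0$ for all $v\in\R^2$.

\subsection{Positivity of $N$ and $S$}

\begin{lemma}\label{positivity}
For every $s\in\R$, we have $\Re N\geq0$ in $\C_+$. There is no $x\in\R$ at which $S(x)$ is negative definite, and $S_{11}(0)\geq0$.
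\end{lemma}

\begin{proof}
For $v\in\R^2$, let $\nu=v^\T Nv=(v^\T\psi)(v^\T\chi)$. This function is bounded in $\overline{\C_+}$, by Lemma \ref{largez} and because $\e^{i\theta}$ is bounded in the strip $0\leq\Im z\leq2$. On the real line $\chi=\overline\psi-\psi$, so that
\[
\Re\nu=|v^\T\psi|^2-\Re\big((v^\T\psi)^2\big)\geq0.
\]
By the minimum principle for bounded harmonic functions, $\Re\nu\geq0$ in $\C_+$.

For real $x$ the vector $\chi(x)$ is purely imaginary; this is where $\varrho=1$ is essential. We can thus choose a real $v\neq0$ with $v^\T\chi(x)=0$. Then $\nu(x)=0$ and
\[
v^\T S(x)v=i\nu_z(x)=\lim_{y\downarrow0}\frac{\nu(x+iy)}y.
\]
Taking real parts gives $v^\T S(x)v\geq0$. At $x=0$ we may take $v=(1,0)^\T$, because $\psi_1(0)=a_+(0)$ is real.
\end{proof}

\subsection{Construction of a scaling limit}\label{sec42}

We choose a scale at which $S$ is automatically bounded. Write
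\[
S(z)=z^{2n}I+\sum_{j=1}^{2n}A_jz^{2n-j},\qquad
r=\max\Big\{|s|^{\frac1{2n}},\ \max_j\|A_j\|^{\frac1j}\Big\}.
\]
Take any sequence of values of $s$ tending to $-\infty$. Then $r\to\infty$, and along a subsequence
\[
r^{-2n}|s|\to\kappa\in[0,1],\qquad r^{-2n}\theta_z(rz)\to z^{2n}-\kappa,\qquad r^{-2n}S(rz)\to\Sigma(z),
\]
coefficient by coefficient. The polynomial $\Sigma$ is real and symmetric, with leading term $z^{2n}I$. By \eqref{detS}, its diagonal entries and its determinant are even, and
\begin{equation}\label{detSigma}
\det\Sigma=(z^{2n}-\kappa)^2+\cO(z^{2n-2}).
\end{equation}
The definition of $r$ ensures that
\begin{equation}\label{nontrivial}
\kappa=1\qquad\text{or}\qquad\Sigma\not\equiv z^{2n}I.
\end{equation}

\begin{lemma}\label{limit}
In $\C_+$ we have $\Sigma=wM$, where $w$ is an analytic function and $M$ is an analytic symmetric matrix with $\Re M\geq0$ and $\det M=1$. Moreover,
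\begin{equation}\label{was}
w(z)=z^{2n}-\kappa+\cO(z^{-2})\qquad\text{as }z\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Analytic functions on $\C_+$ with nonnegative real part and uniformly bounded values at $i$ are locally uniformly bounded. By Lemma \ref{positivity}, this applies to $v^\T N(rz)v/\|N(ir)\|$ for each $v\in\R^2$. By polarization and Montel's theorem, along a further subsequence
\[
N(rz)/\|N(ir)\|\to M(z)
\]
locally uniformly in $\C_+$. We have $\Re M\geq0$ and $\|M(i)\|=1$. Since $\det N=1$, the determinant of $M$ is a constant $d\geq0$.

After rescaling, the left hand side of the first equation in \eqref{Lax} carries a factor $r^{-2n-1}$. In the limit, therefore,
\[
\Sigma JM-MJ\Sigma=0.
\]
Up to nonzero constant factors, the entries of this matrix are the components of the cross product of $(\Sigma_{11},\Sigma_{12},\Sigma_{22})$ and $(M_{11},M_{12},M_{22})$. As $M\not\equiv0$, it follows that $\Sigma=wM$ with $w$ meromorphic. The identity $\det\Sigma=d\,w^2$ shows that $d>0$ and that $w$ has no poles. Replacing $(M,w)$ by $(M/\sqrt d,\sqrt d\,w)$, we may assume $d=1$. Now \eqref{detSigma} gives \eqref{was} up to a sign, and $\Re(\Sigma_{11}/w)\geq0$ fixes the sign.
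\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{potential}
As $s\to-\infty$, we have $u^2-u'\sim\binom{2n}n^{-\frac1n}|s|^{\frac1n}$.
\end{proposition}

\begin{proof}
Since the sequence in Section \ref{sec42} was arbitrary, it suffices to prove this along the subsequence chosen there.

The polynomial $\det\Sigma$ is real and even, and has the analytic square root $w$ in $\C_+$. Its zeros of odd order are therefore real and nonzero. Denote them by $\pm b_1,\ldots,\pm b_m$, where $b_1>\dots>b_m>0$ and $m\geq0$. Then
\[
w=Q\sqrt R,\qquad R(z)=\prod_{j=1}^m(z^2-b_j^2),
\]
where $Q$ is a monic polynomial and $\sqrt R\sim z^m$ at infinity. In particular, $w$ extends continuously to $\R$, and \eqref{was} gives
\begin{equation}\label{Q}
Q(z)=(z^{2n}-\kappa)\,z^{-m}\prod_{j=1}^m\big(1-b_j^2z^{-2}\big)^{-1/2}+\cO(z^{-m-2}).
\end{equation}

\emph{Step 1: $w$ takes no negative value on $\R$.} If $w(x)<0$, then $\Sigma(x)/w(x)$ is a real positive semidefinite matrix of determinant $1$, by Lemma \ref{limit}. So $\Sigma(x)$ is negative definite, and the same is eventually true of $S(rx)$. This contradicts Lemma \ref{positivity}.

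\emph{Step 2: $m=1$.} If $m=0$, then $w=z^{2n}-\kappa$, and Step 1 forces $\kappa=0$. The diagonal entries of $M=z^{-2n}\Sigma$ are then polynomials in $z^{-2}$ with constant term $1$. They have nonnegative real part, and $z\mapsto z^{-2}$ maps $\C_+$ onto a dense subset of $\C$, so they are constant. Since $\det M=1$, we get $M=I$, contrary to \eqref{nontrivial}.

Thus $m\geq1$, and $\kappa$ does not contribute to the polynomial part of \eqref{Q}. The Taylor coefficients of $(1-t)^{-1/2}$ are positive, so $Q$ has nonnegative coefficients, and $Q>0$ on $(0,\infty)$. If $m\geq2$, then $\sqrt R$, and hence $w$, is negative just to the left of $b_2$. Step 1 excludes this.

\emph{Step 3: computation of $\Sigma_{11}$.} Put $b_1=2c$, so that $R^{-1/2}=\sum_{k\geq0}\binom{2k}kc^{2k}z^{-2k-1}$ for large $z$. The coefficient of $z^{-1}$ and the polynomial part of \eqref{Q} give
\[
\kappa=\binom{2n}nc^{2n},\qquad Q=zQ_0,\qquad Q_0(z)=\sum_{k=0}^{n-1}\binom{2k}kc^{2k}z^{2n-2-2k}.
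\]
Note that $\kappa>0$ and that $Q_0>0$ on $\R$. Since $\Sigma_{11}=wM_{11}$, the quotient $\Sigma_{11}/Q_0$ has no poles in $\C_+$. Being real, it has no poles at all. By parity and degree it equals $z^2+t$ for some $t\in\R$. Lemma \ref{positivity} gives $\Sigma_{11}(0)\geq0$, so $t\geq0$. On the other hand,
\[
0\leq M_{11}(iy)=\frac{y^2-t}{y\sqrt{y^2+4c^2}}\qquad\text{for all }y>0.
\]
Hence $t=0$, and by \eqref{was}
\[
\Sigma_{11}=\frac{z\,w}{\sqrt{z^2-4c^2}}=z^{2n}-\kappa+2c^2z^{2n-2}+\cO(z^{2n-4}).
\]
Comparison with \eqref{S11} shows that $r^{-2}(u^2-u')\to c^2$. Since $r^{-2}|s|^{1/n}\to\kappa^{1/n}=\binom{2n}n^{1/n}c^2$, the proposition follows.
\end{proof}

\subsection{Proof of \eqref{minus}}

We first show that $u>0$ near $-\infty$. By Lemma \ref{positivity} and \eqref{entries}, the function $Y(s)=S_{11}(0)$ satisfies
\[
Y\geq0,\qquad Y'=1-2uY.
\]
If $u\leq0$ near $-\infty$, then $Y'\geq1$ there, which is incompatible with $Y\geq0$. So $u$ takes positive values arbitrarily far to the left. By Proposition \ref{potential}, we can choose $s_0$ with $u(s_0)>0$ and $u^2-u'>0$ on $(-\infty,s_0]$. If $u$ vanished on this half line, then at its largest zero there we would have both $u'\geq0$ and $u'<0$. Hence $u>0$ on $(-\infty,s_0]$.

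Now let $c_n=\binom{2n}n^{-1/2n}$ and $X(t)=u(-t)/(c_nt^{1/2n})$. Then $X(t)>0$ for large $t$, and Proposition \ref{potential} becomes
\[
\frac{\dd X}{\dd t}=c_nt^{\frac1{2n}}\big(1+o(1)-X^2\big)-\frac X{2nt},\qquad t\to+\infty.
\]
Fix $\varepsilon\in(0,1)$. For all large $t$, the right hand side is at least $1$ when $0<X\leq1-\varepsilon$, and at most $-1$ when $X\geq1+\varepsilon$. So $X$ enters $[1-\varepsilon,1+\varepsilon]$ and stays there. Therefore $X(t)\to1$, which is \eqref{minus}. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AS} M.~J. Ablowitz and H.~Segur, Exact linearization of a Painlev\'e transcendent, \emph{Phys. Rev. Lett.} 38 (1977), 1103--1106.

\bibitem{BR} T.~Bergkvist and H.~Rullg\aa rd, On polynomial eigenfunctions for a class of differential operators, \emph{Math. Res. Lett.} 9 (2002), 153--171.

\bibitem{Bot} T.~Bothner, A Riemann--Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels, arXiv:2205.15007.

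\bibitem{BCT} T.~Bothner, M.~Cafasso, and S.~Tarricone, Momenta spacing distributions in anharmonic oscillators and the higher order finite temperature Airy kernel, arXiv:2101.03557.

\bibitem{CCG} M.~Cafasso, T.~Claeys, and M.~Girotti, Fredholm determinant solutions of the Painlev\'e II hierarchy and gap probabilities of determinantal point processes, \emph{Int. Math. Res. Not.} (2021), arXiv:1902.05595.

\bibitem{CT} M.~Cafasso and S.~Tarricone, The Riemann--Hilbert approach to the generating function of the higher order Airy point processes, arXiv:2111.09200.

\bibitem{FN} H.~Flaschka and A.~C. Newell, Monodromy- and spectrum-preserving deformations I, \emph{Comm. Math. Phys.} 76 (1980), 65--116.

\bibitem{HM} S.~P. Hastings and J.~B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} 73 (1980), 31--51.

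\bibitem{HZ} L.~Huang and L.~Zhang, Higher order Airy and Painlev\'e asymptotics for the mKdV hierarchy, arXiv:2111.10924.

\bibitem{Kra} A.~Krajenbrink, From Painlev\'e to Zakharov--Shabat and beyond: Fredholm determinants and integro-differential hierarchies, arXiv:2008.01509.

\bibitem{LMS} P.~Le Doussal, S.~N. Majumdar, and G.~Schehr, Multicritical edge statistics for the momenta of fermions in nonharmonic traps, \emph{Phys. Rev. Lett.} 121 (2018), 030603; see also the extended arXiv version.

\bibitem{MRS} A.~Mart\'inez-Finkelshtein, E.~A. Rakhmanov, and S.~P. Suetin, Asymptotics of type I Hermite--Pad\'e polynomials for semiclassical functions, arXiv:1502.01202.

\bibitem{Rem} C.~Remling, The absolutely continuous spectrum of Jacobi matrices, \emph{Ann. of Math.} 174 (2011), 125--171.

\bibitem{Suz} M.~Suzuki, Chains of reproducing kernel Hilbert spaces generated by unimodular functions, arXiv:2012.11121.

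\bibitem{TW} C.~A. Tracy and H.~Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994), 151--174.

\bibitem{XHXZZ} J.~Xia, Y.-F. Hao, S.-X. Xu, L.~Zhang, and Y.-Q. Zhao, Asymptotics of the deformed higher order Airy-kernel determinants and applications, arXiv:2306.14835.

\end{thebibliography}
\end{document}
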